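\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cz}{\mathbb C}
\newcommand{\Fz}{\mathbb F}
\newcommand{\Oz}{\mathbb O}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Tz}{\mathbb T}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\bK}{\mathbf K}
\newcommand{\ol}{\overline}
\newcommand{\uE}{\underline{E}}
\newcommand{\ip}{[\tfrac1p]}
\newcommand{\im}{[\tfrac1m]}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

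\title[K-theory for ring C*-algebras attached to orders]{K-theory for ring C*-algebras attached to orders in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the K-theory of the ring C*-algebra of a polynomial ring over an arbitrary finite commutative ring, and more generally of every commutative order in positive characteristic. Nilpotent elements produce torsion, and we classify the algebras. For all noncommutative orders with nuclear ring C*-algebra, the same formula holds once the residue characteristic $p$ is inverted, but it can fail integrally. At $p$, we identify the K-theory with a direct summand of the K-theory of a group C*-algebra.
\end{abstract}

\maketitle

\section{Introduction}

The ring C*-algebra $\fA[R]$ was introduced for $R=\Zz$ in \cite{Cun}, for domains with finite quotients in \cite{CuLi1} and for arbitrary rings in \cite{Li1}. Its K-theory is known for rings of integers in number fields (\cite{CuLi2}, \cite{LiLu}, see also \cite{BKT}). In positive characteristic, Cuntz and Li \cite{CuLi3} proved
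\[
K_*(\fA[\Fz_q[T]])\cong\tilde K_0(C^*(\Fz_q^*))\otimes\Lambda^*(\Gamma),
\]
where $\Fz_q(T)^*=\Fz_q^*\times\Gamma$. Li \cite{Li2} extended this, up to torsion, to function fields with one infinite place.

Here we replace $\Fz_q$ by a finite ring. More generally, we study orders $R$ of characteristic $p^\nu$, which may have nilpotent elements, may be noncommutative and may have any number of infinite places. Let $Q$ be the total ring of fractions of $R$. The main new difficulty is that $Q^*$ contains an infinite $p$-group of unipotent elements as soon as $Q$ has a nonzero radical. Unlike the elements of $\Fz_q^*\setminus\{1\}$, they have many fixed points, and they need not be central.

We attach to each conjugacy class of unipotent elements $g$ an explicit finitely generated abelian group $\Theta(g)$, which is read off from the centralizer of $g$. Let $\Theta(R)$ be the direct sum of these groups, and let $\Gamma$ be the torsion-free part of $Q^*$. For every commutative order, our result is
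\begin{equation}\label{main}
K_*(\fA[R])\cong\Theta(R)\otimes\Lambda^*(\Gamma).
\end{equation}
We also locate the class of the unit, so that these algebras are classified. For $R=\Fz_q[T]$, (\ref{main}) is the formula of Cuntz and Li. For $R=(\Zz/p^\nu)[T]$ we find
\[
\Theta(R)\otimes\Lambda^*(\Gamma)\cong\Big(\Zz^{p-2}\oplus\bigoplus_{n=1}^{\nu}\Zz\big/\tfrac{p^n-1}{p-1}\Big)\otimes\Lambda^*(\Gamma).
\]

One would like (\ref{main}) to hold whenever $\fA[R]$ is nuclear. We prove that it does after inverting $p$, and that the integral statement is false for triangular $2\times2$ matrices. The prime $p$ is covered by a second theorem: after inverting an explicit integer $m$ prime to $p$, $K_*(\fA[R])$ becomes a specified direct summand of $K_*(C^*(Q^*))$. We do not evaluate this summand for general noncommutative orders. The second theorem has a version for the simple quotient of $\fA[R]$ in the non-nuclear case. That version is unconditional for $M_2(\Fz_q[T])$ and for quaternion orders, and assumes the Baum--Connes conjecture with coefficients in higher degree.

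As in \cite{CuLi3}, we first treat the torsion in the $ax+b$-group, which gives an AF algebra, and then apply the Pimsner--Voiculescu sequence. The idea of using a Chern character instead of the duality theorem of \cite{CuLi2} is taken from the work of Bruce, Kubota and Takeishi \cite{BKT} in characteristic zero. Our decomposition over conjugacy classes is modelled on the Chern characters of Baum--Connes \cite{BaCo} and L\"uck \cite{Lu}, except that only $p$ is inverted.

After recalling the earlier results (Section \ref{review}), we pass to a crossed product (Section \ref{cross}) and define $\Theta(R)$ (Section \ref{not}). Next, we compute K-theory for torsion subgroups of $Q^*$ (Section \ref{tors}). Adjoining the torsion-free part gives the answer away from $p$ (Section \ref{comm}). We then compare with the group $Q^*$ itself (Section \ref{compare}), and the two computations are glued together at the end (Section \ref{final}).

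\section{Review}\label{review}

Let $R$ be a unital ring, with group of units $R^*$. For $a\in R$ and for a non-zero-divisor $b\in R$, define operators on $\ell^2(R)$ by $U^a\xi_r=\xi_{a+r}$ and $S_b\xi_r=\xi_{br}$. The C*-algebra they generate is $\fA[R]$; in \cite{Li1} it is called the reduced ring C*-algebra. Clearly $\fA[R_1\times R_2]\cong\fA[R_1]\otimes_{\min}\fA[R_2]$.

We regard $K_*=K_0\oplus K_1$ and exterior algebras as $\Zz/2$-graded abelian groups. The group $\tilde K_0(C^*(\Fz_q^*))\cong\Zz^{q-2}$ is the quotient of $K_0(C^*(\Fz_q^*))$ by the class of the unit. The closest earlier results are \cite{CuLi3}, Theorem 7.2, stated in the introduction, and its extension in \cite{Li2}, Theorem 1.1:

\begin{theorem}[Li]\label{Li}
Let $k$ be a finite separable extension of $\Fz_p(T)$ with constant field $\Fz_q$ and a single infinite place, of degree $d$ over $\Fz_q$. Let $R$ be the integral closure of $\Fz_p[T]$ in $k$, write $k^*=\Fz_q^*\times\Gamma$ and put $e=\frac{q^d-1}{q-1}$. Then
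\[
K_*(\fA[R])[\tfrac1e]\cong\tilde K_0(C^*(\Fz_q^*))\otimes\Lambda^*(\Gamma)[\tfrac1e].
\]
\end{theorem}

Li also showed that, for fixed $q$, K-theory distinguishes the values of $d$ prime to $q-1$. These results will not be used below. We work with the following class of rings.

\begin{definition}
An order is a unital ring $R$ of prime power characteristic $p^\nu>1$, with a central element $T$, such that $R$ is a finitely generated $\Zz[T]$-module and no monic polynomial in $T$ with integer coefficients is a zero-divisor.
\end{definition}

If $\fo$ is a finite ring of characteristic $p^\nu$, then $\fo[T]$ is an order, and so is the twisted polynomial ring $\fo[X;\sigma]$ for an automorphism $\sigma$. By Noether normalization, every finitely generated commutative ring of characteristic $p^\nu$ and dimension one without nonzero finite ideals is an order. The corresponding rings of arbitrary positive characteristic are finite products of orders.

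\section{Passing to a crossed product}\label{cross}

Fix an order $R$. Let $\Sigma$ be the set of monic polynomials in $Z=(\Zz/p^\nu)[T]$. Then $\Omega=\Sigma^{-1}Z$ is a local Artinian ring with residue field $\Fz_p(T)$, and $Q=\Sigma^{-1}R$ is an $\Omega$-algebra of finite length. We write $J$ for the radical of $Q$ and $G=Q^*$. The non-zero-divisors of $R$ are the elements of $R\cap G$.

Let $L$ be a finitely generated $\Omega$-module. A lattice in $L$ is a finitely generated $Z$-submodule $L_0$ with $\Sigma^{-1}L_0=L$. The totally disconnected locally compact group $\ol L=\varprojlim_{f\in\Sigma}L/fL_0$ does not depend on $L_0$.

\begin{lemma}\label{exact}
The functor $L\mapsto\ol L$ is exact, $L$ embeds densely in $\ol L$, and $\ol L$ is not discrete if $L\ne0$. For an $\Omega$-linear map $\phi:L\to L'$ we have $\ker\ol\phi=\ol{\ker\phi}$ and $L'\cap\ol\phi(\ol L)=\phi(L)$.
\end{lemma}

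\begin{proof}
A lattice induces lattices in submodules and quotients. So a short exact sequence of modules gives a short exact sequence of countable inverse systems with surjective structure maps, and exactness follows. The next two claims hold for $L=\Fz_p(T)$, where $\ol L$ is the finite adele ring, and follow in general by induction on the length. The last equality holds because the cokernel of $\phi$ embeds in its completion.
\end{proof}

For an automorphism $h$ of $L$, let $L^h$ be its fixed module and let $|h|_L$ be the factor by which $h$ multiplies Haar measure on $\ol L$. This factor is multiplicative in short exact sequences. In particular, $|T^{-1}|_L=p^n$ if $L$ has length $n$. Suppose that $k$ is a finite extension of $\Fz_p(T)$ with constant field $\Fz_q$, and that $d$ is the greatest common divisor of the degrees over $\Fz_q$ of its infinite places (the poles of $T$). Then $\ol k$ is the finite adele ring of $k$. The product formula and weak approximation give
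\begin{equation}\label{modulus}
\{|b|_k: b\in k^*\}=q^{d\Zz}.
\end{equation}

Put $B_L=C_0(\ol L)\rtimes L$ and $B=B_Q$. The group $G$ acts on $Q$ by left multiplication, hence on $B$. We denote implementing unitaries by $u$ and characteristic functions by $1_U$. Let
\[
\fB[R]=1_{\ol R}\,(B\rtimes_rG)\,1_{\ol R},
\]
where $\ol R$ is the closure of $R$ in $\ol Q$. Statements of the following kind are known from \cite{CuLi1}, \cite{Li1} and \cite{BrLi}. We include the short argument.

\begin{proposition}\label{kirch}
$\fB[R]$ is a purely infinite simple quotient of $\fA[R]$, and it is Morita equivalent to $B\rtimes_rG$. The algebra $\fA[R]$ is nuclear if and only if $Q/J$ is commutative. In that case $\fA[R]=\fB[R]$ is a Kirchberg algebra satisfying the UCT.
\end{proposition}

\begin{proof}
The action of $Q\rtimes G$ on $\ol Q$ is minimal. The fixed point set of a nontrivial element is empty or a coset of $\ol{Q^g}$ with $g\ne1$. It has empty interior because $\ol{Q/Q^g}$ is not discrete. Moreover, $x\mapsto a+T(x-a)$ maps each basic open set $a+f\ol R$ properly into itself. So $B\rtimes_rG$ is simple and purely infinite by \cite{ArSp} and \cite{LaSp}.

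The corner of the full crossed product cut out by $1_{\ol R}$ is the closed span of the elements $u_{(c,g)}1_{a+f\ol R}$ with $f\in\Sigma$ and $a,\,ga+c,\,gf\in R$. In the natural representation on $\ell^2(Q)$, such an element acts as $U^{ga+c}S_{gf}S_f^*U^{-a}$ on $\ell^2(R)$. So the corner maps onto $\fA[R]$. This representation is faithful on $C_0(\ol Q)$. By topological freeness, its kernel lies in the kernel of the regular representation (\cite{ArSp}, Theorem 1). Hence $\fA[R]$ maps onto $\fB[R]$.

If $Q/J$ is commutative, then $G$ is solvable, so that $\fA[R]=\fB[R]$ is nuclear and satisfies the UCT \cite{Tu}. Otherwise $G$ maps onto the unit group of a noncommutative central simple algebra over a function field. This group contains a nonabelian free group: it either contains $SL_2(\Fz_p[T])$ or belongs to a division algebra, for which see \cite{Gon}. Since $G$ is the stabilizer of $0$, the action is not amenable. Thus $\fB[R]$ is not nuclear \cite{AD}, and neither is $\fA[R]$.
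\end{proof}

\section{Notations}\label{not}

Let $N=1+J$. The filtration by the subgroups $1+J^n$ shows that $N$ is a locally finite $p$-group of finite exponent. In this section, and whenever its notation is used, we assume that $Q/J$ is commutative.

Let $g\in N$, and let $Q(g)$ be the centralizer of $g$ in $Q$. The algebra $Q(g)/(Q(g)\cap J)$ is commutative and reduced, so it is a product $k_1\times\dots\times k_r$ of finite extensions of $\Fz_p(T)$. Let $q_j$ and $d_j$ be the numbers attached to $k_j$ in (\ref{modulus}). Let $l_j$ be the multiplicity of $k_j$ as a composition factor of the left $Q(g)$-module $Q^g=\{a\in Q:ga=a\}$. We define
\[
e_j=\frac{q_j^{d_jl_j}-1}{q_j-1},\qquad
\Theta(g)=\bigotimes_{j=1}^r\Big(\tilde K_0(C^*(\Fz_{q_j}^*))\oplus\Zz/e_j\Big),\qquad
\Theta(R)=\bigoplus_{[g]}\Theta(g).
\]
The sum runs over the $G$-conjugacy classes in $N$, and all these groups are trivially graded. We write $e(R)$ for $\gcd(e_1,\dots,e_r)$ in the case $g=1$.

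Next we choose an abelian subgroup of the centralizer of $g$. Lift the units of the $k_j$ to orthogonal idempotents $\pi_j\in Q(g)$ with sum $1$, and put $g_j=\pi_jg$ and $L_j=\pi_jQ$. The extension $k_j/\Fz_p(T)$ is generated by a separable element together with some $T^{1/p^n}$, so it has a primitive element. Let $C_j\subseteq\pi_jQ(g)\pi_j$ be the $\Omega$-algebra generated by $g_j$ and a lift of this primitive element. It is commutative and local, with residue field $k_j$. The $C_j$-module $L_j^{g_j}=\pi_jQ^g$ has length $l_j$, and $l_j\ge1$ because $g-1$ is nilpotent.

The kernel of $C_j^*\to k_j^*$ is a $p$-group, and $k_j^*/\Fz_{q_j}^*$ is free abelian of countably infinite rank. So there is a subgroup $\mu_j\times\Gamma_j\subseteq C_j^*$ which maps isomorphically onto $k_j^*$, with $\mu_j\cong\Fz_{q_j}^*$ and $\Gamma_j$ free. Put $P_j=\langle g_j\rangle$. Inside $\prod_jC_j^*\subseteq G$ we form
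\[
P(g)=\prod_jP_j,\quad\mu(g)=\prod_j\mu_j,\quad\Gamma(g)=\prod_j\Gamma_j,\quad E(g)=P(g)\times\mu(g)\times\Gamma(g).
\]
Then $g\in P(g)$ and $Q(g)^*=(N\cap Q(g))\rtimes(\mu(g)\times\Gamma(g))$. With $\mu=\mu(1)$ and $\Gamma=\Gamma(1)$ we have
\[
G=W\rtimes\Gamma,\qquad W=N\rtimes\mu,
\]
and $W$ is the set of torsion elements of $G$. The centralizer of $g$ in $W$ is $(N\cap Q(g))\rtimes\mu(g)$. By Hall's theorem, each of its finite subgroups of order prime to $p$ is conjugate, within this centralizer, to a subgroup of $\mu(g)$.

Finally, let $\Oz=\Zz[\frac1p,\zeta]\subseteq\Cz$, where $\zeta$ is a root of unity whose order is the exponent of $N$, and put $\bK_*(A)=K_*(A)\otimes\Oz$. A finite-dimensional representation $\sigma$ of a group acts on the K-theory of crossed products by this group via $au_w\mapsto au_w\otimes\sigma(w)$. For one-dimensional $\sigma$ this is the dual action. If $g$ lies in an abelian $p$-group $P$ such as $P(g)$ or $\langle g\rangle$, then the characteristic function of $\{g\}$ is an idempotent
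\[
\delta_g=\frac1{|P|}\sum_{\chi\in\widehat P}\ol{\chi(g)}\,\chi\in\Rep(P)\otimes\Oz.
\]
It acts on $\bK_*$ of crossed products by groups which have $P$ as a direct factor.

\section{Explicit K-theory for torsion subgroups}\label{tors}

\subsection{Traces and generators}

Let a countable locally finite group $H$ act on a second countable, totally disconnected, locally compact space $X$. Write $C_c^\infty(X)$ for the locally constant functions with compact support. The algebraic crossed product $\cA$ of $C_c^\infty(X)$ by $H$ is an increasing union of finite-dimensional $*$-algebras. So $A=C_0(X)\rtimes H$ has torsion-free $K_0$ and vanishing $K_1$, and
\begin{equation}\label{trace}
K_0(A)\otimes\Cz\cong\cA/[\cA,\cA]\cong\Big(\bigoplus_{y\in H}C_c^\infty(X^y)\Big)_H.
\end{equation}
On the right we take coinvariants for conjugation, and the second map is $\varphi u_y\mapsto\varphi|_{X^y}$. Indeed, this map is a surjective trace. Conversely, conjugate elements of $\cA$ agree modulo commutators. A function vanishing on $X^y$ is a linear combination of functions $1_U$ with $U\cap yU=\emptyset$, and for these $1_Uu_y=[1_U,1_Uu_y]$.

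\begin{lemma}\label{gen}
Let a countable locally finite group $F$ act $\Omega$-linearly on a finitely generated $\Omega$-module $L$.

\emph{(a)} $K_0(B_L\rtimes F)\otimes\Cz$ is the direct sum of one line $V_w$ for each conjugacy class $[w]$ in $F$. The line $V_w$ consists of the classes of the elements $\varphi u_w$, and $\varphi u_w\mapsto\int_{\ol{L^w}}\varphi$ identifies it with $\Cz$. A character $\chi$ of $F$ acts on $V_w$ by $\chi(w)$. An automorphism $h$ of $L$ commuting with $F$ acts on $V_w$ by $|h|_{L^w}$.

\emph{(b)} $K_0(B_L\rtimes F)$ is generated by the classes $[1_U\eta]$, where $\eta$ is a minimal projection in the group algebra of a finite subgroup of $F$ and $U$ is a compact open set invariant under this subgroup.
\end{lemma}

\begin{proof}
We apply (\ref{trace}) to $H=L\rtimes F$ and $X=\ol L$. Suppose that a finite subgroup of $H$ has a fixed point. This point solves the finitely many equations $(1-w)v=a$, with $(a,w)$ in the subgroup. By Lemma \ref{exact} they also have a solution in $L$. So the subgroup is conjugate by a translation to a subgroup of $F$.

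Thus only the conjugacy classes of the elements $w\in F$ contribute to (\ref{trace}). The fixed point set of $w$ is $\ol{L^w}$. Its centralizer in $H$ is the semidirect product of $L^w$ and its centralizer in $F$. As $L^w$ is dense in $\ol{L^w}$, the Haar integral identifies the $L^w$-coinvariants of $C_c^\infty(\ol{L^w})$ with $\Cz$. Elements of finite order preserve this integral. This proves (a).

For (b), note that $\cA$ is exhausted by the algebras associated with a finite subgroup of $H$ and an invariant finite family of disjoint compact open sets. We may take these sets so small that the stabilizer of each of them has a fixed point in $\ol L$. The $K_0$-group of such an algebra is generated by classes $[1_U\eta]$, with $U$ in the family and $\eta$ a minimal projection in the group algebra of its stabilizer. Now conjugate the stabilizer into $F$.
\end{proof}

\subsection{A single field factor}

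Fix $g$ and $j$, and let $A_j=B_{L_j}\rtimes(P_j\times\mu_j)$. Let $M_j=\Rep(\mu_j)\otimes\Oz$, viewed as a ring of functions on $\mu_j$, and let $\rho_j\in M_j$ be the regular character. By (\ref{modulus}) we can write $\Gamma_j=\Gamma_j'\times\langle t_j\rangle$, where $|\cdot|_{k_j}$ is trivial on $\Gamma_j'$ and $|t_j|_{k_j}=q_j^{d_j}$.

\begin{lemma}\label{localK0}
We have $\delta_{g_j}\bK_0(A_j)\cong M_j$ as $M_j$-modules, and $t_j$ acts on this module by $1+e_j\rho_j$. The group $\Gamma_j'$ acts trivially on $K_0(A_j)$. If $g=1$ and $U\subseteq\ol{L_j}$ is a compact open subgroup, then $[1_U]$ corresponds to an element of $p^{\Zz}\rho_j$.
\end{lemma}

\begin{proof}
Write $L=L_j$. For $1\ne s\in\mu_j$, both $s-1$ and $g_js-1$ are units of $C_j$. Hence $\mu_j$ acts freely on $\ol L\setminus\{0\}$, and $L^{g_js}=0$. Fix a compact open subgroup $U_0\subseteq\ol L$ invariant under $P_j\times\mu_j$, and normalize Haar measure on each $\ol{L^w}$ so that $U_0\cap\ol{L^w}$ has volume $1$. All compact open sets then have volume in $\Zz\ip$. For $x\in\bK_0(A_j)$ and $s\in\mu_j$, let $\psi(x)(s)$ be $q_j-1$ times the component of $x$ in $V_{g_js}=\Cz$. By Lemma \ref{gen}(a), $\psi$ is $M_j$-linear, satisfies $\psi\delta_{g_j}=\psi$ and is injective on $\delta_{g_j}\bK_0(A_j)$.

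We claim that its image is $M_j$. Take a generator $[1_U\eta]$ as in Lemma \ref{gen}(b). Here $\eta=|P'\times\mu'|^{-1}\sum_w\chi(w)u_w$ for a character $\chi$ of a subgroup $P'\times\mu'$. If $g_j\notin P'$, then $\psi([1_U\eta])=0$. Otherwise $\psi([1_U\eta])$ is supported on $\mu'$, where it is given by
\[
s\longmapsto\frac{\chi(g_j)}{|P'|}\cdot\frac{q_j-1}{|\mu'|}\,\chi(s)\vol(U\cap\ol{L^{g_js}}).
\]
For $U=U_0$ this is a unit of $\Oz$ times $\Ind_{\mu'}^{\mu_j}\chi$, and these functions span $M_j$. If $0\notin U$, the function is supported at $s=1$, and $\vol(U\cap\ol{L^{g_j}})\in|\mu'|\Zz\ip$ by freeness. So it lies in $\Oz\rho_j$. Since $1_U=1_{U_0}+1_{U\setminus U_0}-1_{U_0\setminus U}$, the case $0\in U$ reduces to these two. This proves the claim, and the formula also gives the statement about $[1_U]$.

Each $L^w$ is a $C_j$-module. If its length is $n$, then $|h|_{L^w}=|h|_{k_j}^n$ for $h\in\Gamma_j$. So $\Gamma_j'$ acts trivially, while $t_j$ multiplies $\psi(x)(1)$ by $q_j^{d_jl_j}=1+e_j(q_j-1)$ and fixes the other values of $\psi(x)$.
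\end{proof}

For the rings in Theorem \ref{Li}, the operator $1+e_j\rho_j$ appears in matrix form in \cite{CuLi3} and \cite{Li2}.

\subsection{The whole torsion subgroup}

\begin{lemma}\label{jordan}
Let $g$ run through representatives of the $W$-conjugacy classes in $N$. For any choices of $P(g)$ and $\mu(g)$ as in Section \ref{not}, the inclusions induce an isomorphism
\[
\bigoplus_g\delta_g\bK_0\big(B\rtimes(P(g)\times\mu(g))\big)\longrightarrow\bK_0(B\rtimes W).
\]
\end{lemma}

\begin{proof}
Every element of $W$ is uniquely a product of commuting elements, one in $N$ and one of order prime to $p$. By Section \ref{not}, the elements $gs$ with $s\in\mu(g)$ therefore represent each conjugacy class of $W$ exactly once. By Lemma \ref{gen}(a), our map becomes bijective after applying $\otimes_{\Oz}\Cz$. Its domain is torsion-free over $\Oz$, so it is injective.

For surjectivity, take $x\in\bK_0(B\rtimes F)$ with $F\subseteq W$ finite. By Brauer's induction theorem \cite{Ser}, $1\in\Rep(F)$ is a sum of virtual characters induced from nilpotent subgroups. By the formula $\Ind(\chi)\cdot x=\Ind(\chi\cdot\mathrm{Res}\,x)$, we may assume that $F=P\times F'$ with $P\subseteq N$ and $p\nmid|F'|$. Evaluating induced characters shows that
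\[
1=\sum_{g\in P}[P:\langle g\rangle]^{-1}\Ind_{\langle g\rangle}^P\delta_g\quad\text{in }\Rep(P)\otimes\Oz.
\]
So we may assume that $x\in\delta_g\bK_0(B\rtimes(\langle g\rangle\times F'))$. Conjugation by elements of $W$ does not change the image of $x$. Hence we can arrange that $g$ is one of our representatives and that $F'\subseteq\mu(g)$. The inclusion into $B\rtimes(P(g)\times\mu(g))$ commutes with the dual action of $\widehat{P(g)}$, so it maps $x$ into the range of $\delta_g$.
\end{proof}

\section{Commuting automorphisms}\label{comm}

To adjoin the torsion-free part, we need relations between automorphisms to persist in crossed products. The cocycles in the following proof are those used by Connes and Elliott for noncommutative tori (see \cite{Con}, \cite{Ell}).

\begin{lemma}\label{chern}
Let $A$ be a C*-algebra with a dense $*$-subalgebra $\cA$ which is an increasing union of finite-dimensional $*$-subalgebras. Let an abelian group $\Xi$ act on $A$, preserving $\cA$. Let $\Delta\subseteq\Xi$ be a finitely generated free subgroup which acts trivially on $K_0(A)$. Then every element of $\Oz[\Xi]$ which annihilates $\bK_0(A)$ also annihilates $\bK_*(A\rtimes\Delta)$.
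\end{lemma}

\begin{proof}
As $\Oz$ is flat over $\Zz$, it suffices to embed $K_*(A\rtimes\Delta)$ equivariantly into a direct sum of copies of $K_0(A)\otimes\Cz$. Write $\Zz^n=\Delta\times\Zz$, let the last factor act trivially, and let $\cM$ be the algebra of $\Zz^n$-equivariant continuous maps $\Rz^n\to A$. It is the section algebra of a bundle over $\Tz^n$. The Connes--Thom isomorphism gives a natural identification of the ungraded group $K_*(A\rtimes\Delta)$ with $K_0(\cM)$.

Let $\cM^\infty\subseteq\cM$ consist of the smooth maps which send each bounded set into a finite-dimensional $*$-subalgebra of $\cA$. This subalgebra is dense by a partition of unity argument. It is closed under holomorphic functional calculus, and so are its matrix algebras. Hence $K_0(\cM^\infty)=K_0(\cM)$. The universal trace $\Tr:\cA\to\cA/[\cA,\cA]=K_0(A)\otimes\Cz$ is $\Zz^n$-invariant. For each coordinate subtorus $\Tz^I$ of even dimension we therefore have a cyclic cocycle
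\[
(a_0,\dots,a_{|I|})\longmapsto\int_{\Tz^I}\Tr(a_0\,da_1\cdots da_{|I|})
\]
on $\cM^\infty$. It defines a $\Xi$-equivariant homomorphism $c_I:K_0(\cM)\to K_0(A)\otimes\Cz$, which factors through restriction to $\Tz^I$.

Let $0\ne x\in K_0(\cM)$. List all coordinate subtori in order of increasing dimension, and let $X_i$ be the union of the first $i$ of them. Take $i$ minimal with $x|_{X_i}\ne0$. The set $X_i\setminus X_{i-1}$ is the open top cell of some $\Tz^I$. By exactness, $x|_{X_i}$ is the image of a nonzero element of $K_0(C_0((0,1)^I,A))$. Since $K_1(A)=0$, the number $|I|$ is even, and this element is the product of the Bott class with some $0\ne y\in K_0(A)$. Then $c_I(x)$ is a nonzero complex multiple of $y\otimes1$. It does not vanish, because $K_0(A)$ is torsion-free.
\end{proof}

\begin{proposition}\label{local}
For all $g$ and $j$ we have, as graded $\Oz$-modules,
\[
\delta_{g_j}\bK_*(A_j\rtimes\Gamma_j)\cong\big(\Oz^{q_j-2}\otimes\Lambda^*(\Gamma_j)\big)\oplus\big((\Oz/e_j)\otimes\Lambda^*(\Gamma_j')\big).
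\]
If $g=1$ and $U\subseteq\ol{L_j}$ is a compact open subgroup, then $[1_U]$ generates a direct summand isomorphic to $\Oz/e_j$.
\end{proposition}

\begin{proof}
Let $\gamma_1,\gamma_2,\dots$ be a basis of $\Gamma_j'$, and put $Y_n=\delta_{g_j}\bK_*(A_j\rtimes\langle\gamma_1,\dots,\gamma_n\rangle)$. We apply Lemmas \ref{localK0} and \ref{chern} with $\Xi=\widehat{P_j}\times\widehat{\mu_j}\times\Gamma_j$. They show that $\gamma_{n+1}$ acts trivially on $Y_n$ and that $t_j$ acts by $1+e_j\rho_j$. The Pimsner--Voiculescu sequence thus gives exact sequences of $M_j$-modules
\[
0\to Y_n\to Y_{n+1}\to Y_n\to0,
\]
in which the surjection has odd degree. Since $Y_0\cong M_j$, it follows inductively that all $Y_n$ are free and that these sequences split. Hence
\[
\delta_{g_j}\bK_*(A_j\rtimes\Gamma_j')\cong M_j\otimes\Lambda^*(\Gamma_j'),
\]
with $Y_0$ corresponding to $M_j\otimes\Lambda^0$, and $t_j-1$ acts as multiplication by $e_j\rho_j$.

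On $M_j$, this multiplication is $x\mapsto e_jx(1)\rho_j$. Its kernel is free of rank $q_j-2$ over $\Oz$. As $\rho_j$ is part of a basis of $M_j$, its cokernel is $\Oz/e_j\oplus\Oz^{q_j-2}$, where $\rho_j$ generates the first summand. The kernel being free, the extension in the Pimsner--Voiculescu sequence for $t_j$ splits. Both claims follow.
\end{proof}

\begin{corollary}\label{sector}
We have $\delta_g\bK_*(B\rtimes E(g))\cong\Oz\otimes\Theta(g)\otimes\Lambda^*(\Gamma)$. For $g=1$, the class $[1_{\ol R}]$ generates a direct summand isomorphic to $\Oz/e(R)$.
\end{corollary}

\begin{proof}
Since $Q=\bigoplus_jL_j$, we have $B\rtimes E(g)=\bigotimes_j(A_j\rtimes\Gamma_j)$ and $\delta_g=\bigotimes_j\delta_{g_j}$. All factors lie in the bootstrap class. Their K\"unneth sequences are natural and split \cite{Bla}. So the direct summands of these sequences cut out by our idempotents are split exact too.

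The exterior algebras of $\Gamma$, $\Gamma_j$ and $\Gamma_j'$ are free of countably infinite rank in both parities. Thus the $j$-th factor contributes, in each degree, a countably infinite sum of copies of $\Oz\otimes(\Zz^{q_j-2}\oplus\Zz/e_j)$. For finitely generated abelian groups, $\mathrm{Tor}$ is isomorphic to a direct summand of the tensor product. So the $\mathrm{Tor}$ terms do not change the isomorphism type, and the first claim follows. For the second one, let $U_j\subseteq\ol{L_j}$ be compact open subgroups. Then $[1_{\ol R}]$ agrees, up to a power of $p$, with the exterior product of the classes $[1_{U_j}]$, and $\bigotimes_j\Oz/e_j=\Oz/e(R)$ over $\Oz$.
\end{proof}

\begin{proposition}\label{decomp}
Let $g$ run through representatives of the $G$-conjugacy classes in $N$. The inclusions induce an isomorphism
\[
\bigoplus_g\delta_g\bK_*(B\rtimes E(g))\longrightarrow\bK_*(B\rtimes G).
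\]
\end{proposition}

\begin{proof}
Let $\kappa:G\to\Gamma$ be the projection. For a subgroup $E\subseteq G$ put $D_E=(B\otimes c_0(\Gamma))\rtimes E$, where $E$ translates $\Gamma$ through $\kappa$. Translation on $c_0(\Gamma)$ gives an action of $\Gamma$ on $D_E$, and $D_E\rtimes\Gamma\cong(B\rtimes E)\otimes\mathcal K(\ell^2\Gamma)$. This isomorphism is compatible with inclusions of subgroups and with characters of $E$. For $\Delta\subseteq\Gamma$ consider
\[
\Phi_\Delta:\bigoplus_g\delta_g\bK_*(D_{E(g)}\rtimes\Delta)\longrightarrow\bK_*(D_G\rtimes\Delta).
\]
We have to show that $\Phi_\Gamma$ is bijective. By the Pimsner--Voiculescu sequence, the five lemma and continuity, it suffices to treat $\Delta=\{1\}$.

The corner of $D_E$ at a point $\gamma\in\Gamma$ is $B\rtimes(E\cap W)$. The group $K_*(D_E)$ is the direct sum of the K-groups of these corners, with $\gamma$ running through representatives of $\Gamma/\kappa(E)$. In particular, $K_*(D_G)=K_*(B\rtimes W)$. In $D_G$, conjugation by $u_\gamma^{-1}$ moves the corner at $\gamma$ to the corner at $1$. It carries $B\rtimes(P(g)\times\mu(g))$ onto $B\rtimes\gamma^{-1}(P(g)\times\mu(g))\gamma$, and $\delta_g$ to $\delta_{\gamma^{-1}g\gamma}$. Since $\kappa(E(g))=\kappa(Q(g)^*)$, the elements $\gamma^{-1}g\gamma$ represent each $W$-conjugacy class in $N$ exactly once. So $\Phi_{\{1\}}$ is the isomorphism of Lemma \ref{jordan}.
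\end{proof}

\section{Comparison with the unit group}\label{compare}

In this section, $R$ is an arbitrary order. Let $l$ be the length of $Q$ over $\Omega$, so that $R/TR$ has $p^l$ elements, and put
\[
m=(p-1)(p^2-1)\cdots(p^l-1).
\]
If $s\in G$ has prime order $\ell\ne p$, then $\ell$ divides $m$. Indeed, $1+pQ$ is a $p$-group, so $s$ acts nontrivially on the $\Fz_p(T)$-vector space $Q/pQ$, whose dimension is at most $l$. A primitive $\ell$-th root of unity therefore has degree at most $l$ over $\Fz_p(T)$, and hence over $\Fz_p$.

Let $\cF$ be the family of finite subgroups of $G$ which fix a nonzero element of $Q$. Let $E_\cF G\subseteq\uE G$ be the classifying $G$-CW-complexes for $\cF$ and for the family of all finite subgroups. We write $H^G_*(-;A)$ for equivariant K-homology with $G$-compact supports and coefficients in a $G$-C*-algebra $A$ (see \cite{BCH}). It is a homology theory on proper $G$-CW-pairs, with $H^G_*(G/F;A)=K_*(A\rtimes F)$. For a finite subgroup $F\subseteq G$, let $\varepsilon_F$ be the characteristic function of $\{w\in F:Q^w=0\}$.

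\begin{lemma}\label{idem}
We have $\varepsilon_F\in\Rep(F)\im$, and naturally in $A$,
\[
H^F_*(\uE G,E_\cF G;A)\im\cong\varepsilon_FK_*(A\rtimes F)\im.
\]
\end{lemma}

\begin{proof}
We first show that $1-\varepsilon_F$ is a $\Zz\im$-linear combination of characters induced from members of $\cF$. By Brauer induction we may assume that $F=P\times F'$, where $P$ is a $p$-group and $p\nmid|F'|$. Then $|F'|$ is invertible in $\Zz\im$. A finite $p$-group acting on a nonzero abelian $p$-group fixes a nonzero element. So $\varepsilon_F$ is inflated from $F'$, and $P\times C\in\cF$ whenever $C\subseteq F'$ lies in $\cF$. For a cyclic group $C$, the characteristic function $\theta_C$ of its set of generators lies in $\Rep(C)[\frac1{|C|}]$ (\cite{Ser}, 9.4). Our assertion now follows from
\[
1-\varepsilon_{F'}=\sum_{C\subseteq F'\text{ cyclic},\ C\in\cF}[F':C]^{-1}\Ind_C^{F'}\theta_C.
\]

A character induced from $F_0\in\cF$ acts on the relative group by a map which factors through $H^{F_0}_*(\uE G,E_\cF G;A)$. This group vanishes, as both spaces are $F_0$-contractible. So $\varepsilon_F$ is the identity on the relative group after inverting $m$. On the other hand, $\varepsilon_F$ restricts to zero on all isotropy groups of $E_\cF G$, so it annihilates $H^F_*(E_\cF G;A)\im$. The long exact sequence of the pair gives the result.
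\end{proof}

If $Q/J$ is commutative, then we use the data of Section \ref{not} for $g=1$ to define
\[
\varepsilon=\prod_j\Big(1-\frac{\rho_j}{q_j-1}\Big)\in\Rep(\mu)\im.
\]
Through the projection $G\to\mu$, this idempotent acts on $K_*(C^*(G))\im$.

\begin{proposition}\label{awaym}
For every order,
\[
H^G_*(\uE G;B)\im\cong H^G_*(\uE G,E_\cF G;\Cz)\im.
\]
If $Q/J$ is commutative, then the right-hand side is $\varepsilon K_*(C^*(G))\im$.
\end{proposition}

\begin{proof}
The central element $T^{-1}\in G$ gives a $G$-equivariant automorphism $\alpha$ of $B$. Let $F\in\cF$. For each $w\in F$, the length of $Q^w$ lies between $1$ and $l$. By Lemma \ref{gen}(a), $\prod_{n=1}^l(\alpha_*-p^n)$ vanishes on $K_*(B\rtimes F)$. So $\alpha_*-1$ is invertible on $K_*(B\rtimes F)\im$, and by induction over cells it is invertible on $H^G_*(E_\cF G;B)\im$. On the other hand, the action of $T^{-1}$ on Kasparov modules shows that $\alpha_*$ agrees with the map induced by the $G$-map $T:E_\cF G\to E_\cF G$. This map is $G$-homotopic to the identity, by the universal property of $E_\cF G$. Hence $H^G_*(E_\cF G;B)\im=0$.

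For the first claim, it remains to show that the inclusion and the evaluation at $0$,
\[
B\longleftarrow C_0(\ol Q)\longrightarrow\Cz,
\]
induce isomorphisms on $H^G_*(\uE G,E_\cF G;-)\im$. This group is the value at $X=\uE G$ of the homology theory $X\mapsto H^G_*(X\times\uE G,X\times E_\cF G;-)\im$, so it suffices to consider $X=G/F$ with $F$ finite. By Lemma \ref{idem}, we have to show that both maps are bijective on $\varepsilon_FK_0(-\rtimes F)\im$. The left one is surjective by Lemma \ref{gen}(b). The right one is surjective because $0$ has an $F$-invariant compact open neighbourhood. After tensoring with $\Cz$, formula (\ref{trace}) and Lemma \ref{gen}(a) identify all three groups with the sum of one copy of $\Cz$ for each class $[w]$ with $Q^w=0$. In each case the identification is evaluation at $0$. As the groups are torsion-free, both maps are injective.

Now let $Q/J$ be commutative. For $w\in W$ we have $Q^w=0$ if and only if $w-1$ is a unit, which means that no component of the image of $w$ in $\prod_j\mu_j$ is $1$. So $\varepsilon$ restricts to $\varepsilon_F$ on each finite subgroup $F$. By the same induction over cells, $\varepsilon$ annihilates $H^G_*(E_\cF G;\Cz)\im$ and $1-\varepsilon$ annihilates the relative group. Finally, $H^G_*(\uE G;\Cz)\cong K_*(C^*(G))$ because $G$ is amenable \cite{HiKa}.
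\end{proof}

\section{Final result}\label{final}

Since $p$ and $m$ are coprime, our two computations together cover every prime. The isomorphisms below are isomorphisms of $\Zz/2$-graded abelian groups. Those involving $\Theta(R)$ are not canonical.

\begin{theorem}\label{nuclear}
Let $R$ be an order such that $\fA[R]$ is nuclear. Then
\begin{align*}
K_*(\fA[R])\ip&\cong\Theta(R)\otimes\Lambda^*(\Gamma)\ip,\\
K_*(\fA[R])\im&\cong\varepsilon K_*(C^*(Q^*))\im.
\end{align*}
The class $[1]$ has order $e(R)$ and generates a direct summand of $K_0(\fA[R])$.
\end{theorem}

\begin{proof}
By Proposition \ref{kirch}, $Q/J$ is commutative and $K_*(\fA[R])=K_*(B\rtimes G)$. This group is $H^G_*(\uE G;B)$ by \cite{HiKa}, so the second formula is Proposition \ref{awaym}.

Let $X=K_i(\fA[R])$. The ring $\Oz$ is free of some finite rank $n$ over $\Zz\ip$. By Corollary \ref{sector} and Proposition \ref{decomp}, $X\ip^n$ is a countably infinite direct sum of copies of $\Theta(R)\ip$. The torsion of $\Theta(R)$ is bounded, since $q_j^{d_jl_j}$ always divides $|T^{-1}|_Q=p^l$. So the torsion part of $X\ip$ is bounded, and is therefore a direct sum of cyclic groups (\cite{Fu}, 17.2). The quotient by it is a submodule of a free module, hence free. Thus $X\ip$ is a direct sum of indecomposable cyclic modules. Their multiplicities become $0$ or $\infty$ after multiplication by $n$, so they are the same as in $X\ip^n$. This proves the first formula.

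The same two results show that $[1]\otimes1$ has order $e(R)$ in $\bK_0(\fA[R])$, and give a homomorphism $\bK_0(\fA[R])\to\Oz/e(R)$ which sends it to $1$. The decomposition of $R$ into cosets of $TR$ gives $(p^l-1)[1]=0$, so $[1]$ itself has order $e(R)$. Using a $\Zz\ip$-linear retraction $\Oz\to\Zz\ip$, we obtain a homomorphism $K_0(\fA[R])\to\Zz/e(R)$ with $[1]\mapsto1$. Hence $[1]$ generates a direct summand.
\end{proof}

\begin{theorem}\label{integral}
Let $R$ be a commutative order. Then
\[
K_*(\fA[R])\cong\Theta(R)\otimes\Lambda^*(\Gamma).
\]
The same holds for a noncommutative order if $Q/J$ is a product of fields, one of which has constant field $\Fz_2$.

For two such orders $R$ and $R'$, possibly of different characteristics, we have $\fA[R]\cong\fA[R']$ if and only if $e(R)=e(R')$ and the same indecomposable cyclic groups occur as direct summands of $\Theta(R)$ and $\Theta(R')$.
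\end{theorem}

\begin{proof}
Let $X=K_i(\fA[R])$. If $R$ is commutative, then $K_*(C^*(G))=C(\widehat W,\Zz)\otimes\Lambda^*(\Gamma)$ is a free abelian group. In the second case, $\varepsilon=0$. In both cases $X\im$ is free over $\Zz\im$, by Theorem \ref{nuclear}. So $X$ has no $p$-torsion, and its torsion subgroup $X_t$ is that of $X\ip$.

The countable group $Y=X/X_t$ becomes a free module after inverting $p$, and also after inverting $m$. If $Y'\subseteq Y$ has finite rank, then $Y'\ip$ and $Y'\im$ are therefore finitely generated modules. Choose a finitely generated subgroup $Y''\subseteq Y'$ with the same two localizations. As $p$ and $m$ are coprime, $Y''=Y'$. By Pontryagin's criterion (\cite{Fu}, 19.1), $Y$ is free. Thus $X\cong X_t\oplus Y$. Since $\Theta(R)$ has no $p$-torsion, the formula follows from Theorem \ref{nuclear}.

In particular, each indecomposable cyclic summand occurs infinitely often, in both degrees. By Theorem \ref{nuclear}, the pair $(K_0,[1])$ is isomorphic to $(\Zz/e(R)\oplus K_0,(1,0))$. The last claim now follows from Proposition \ref{kirch} and the Kirchberg--Phillips theorem (see \cite{Ror}).
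\end{proof}

If $R$ is a commutative domain, then $\Theta(R)=\tilde K_0(C^*(\Fz_q^*))\oplus\Zz/\frac{q^d-1}{q-1}$, with $q$ and $d$ as in (\ref{modulus}). This special case contains the theorem of Cuntz and Li as well as Theorem \ref{Li}. For polynomial rings, the result reads as follows.

\begin{corollary}
Let $\fo=\fo_1\times\dots\times\fo_r$ be a finite commutative ring, where $\fo_j$ is local with residue field $\Fz_{q_j}$. Let $\mathcal L_j$ be the set of lengths of the annihilators of nilpotent elements (including $0$) in the total ring of fractions of $\fo_j[T]$. Then both $K_0(\fA[\fo[T]])$ and $K_1(\fA[\fo[T]])$ are countably infinite direct sums of copies of
\[
\bigotimes_{j=1}^r\Big(\Zz^{q_j-2}\oplus\bigoplus_{n\in\mathcal L_j}\Zz\big/\tfrac{q_j^n-1}{q_j-1}\Big).
\]
The class $[1]$ generates a direct summand of order $\gcd_j\frac{|\fo_j|-1}{q_j-1}$.
\end{corollary}

\begin{proof}
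For $r=1$ this follows from Theorems \ref{nuclear} and \ref{integral}, since $Q(g)=Q$, $Q/J=\Fz_{q_1}(T)$, $d_1=1$ and $Q^g$ is the annihilator of $g-1$. In general, apply the K\"unneth theorem as in Corollary \ref{sector}.
\end{proof}

For $\fo=\Zz/p^\nu$ we have $\mathcal L_1=\{1,\dots,\nu\}$, which gives the example in the introduction. Next we show that $p$ really has to be inverted in the first formula of Theorem \ref{nuclear}. The argument is a variant of the use of scalar multiplications in the homology of affine groups \cite{NeSu}.

\begin{proposition}
Let $q>2$, and let $R$ be the ring of upper triangular $2\times2$ matrices over $\Fz_q[T]$. Then $\fA[R]$ is nuclear, but $K_0(\fA[R])$ is not a direct sum of cyclic groups.
\end{proposition}

\begin{proof}
Here $Q/J=\Fz_q(T)^2$. By Theorem \ref{nuclear}, it suffices to find a $p$-divisible subgroup of $\varepsilon K_0(C^*(G))\im$ which is not a torsion group. We have $N\cong\Fz_q(T)$ and $C(\widehat N)\subseteq C^*(G)$. Let $\eta$ be the averaging projection of the central subgroup $\Fz_q^*$ of $G$. Define
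\[
\theta:C_c(\widehat N\setminus\{0\},\Zz)\longrightarrow\varepsilon K_0(C^*(G))\im,\qquad1_U\longmapsto\varepsilon[1_U\eta].
\]
For a scalar $1\ne s\in\Fz_q^*$, the coefficient of $u_s$ is a bounded tracial functional on $C^*(G)$. As $\varepsilon(s)=1$, it sends $\theta(1_U)$ to $\vol(U)/(q-1)$. So the image of $\theta$ is not a torsion group.

Conjugation by diagonal matrices shows that $\theta$ is invariant under the action of $\Fz_q(T)^*$ on $\widehat N$. Each $\varphi$ in the domain of $\theta$ factors through a finite-dimensional $\Fz_p$-vector space. So modulo $p$ it is a polynomial function, of degree less than some $n\geq1$. Put $f_I=\sum_{i\in I}T^i$. Taking $n$-fold differences, we get
\[
\sum_{I\subseteq\{1,\dots,n\}}(-1)^{|I|}\varphi(f_Ix)\equiv0\pmod p\qquad\text{for all }x\in\widehat N.
\]
The term for $I=\emptyset$ is $\varphi(0)=0$, and the remaining signs add up to $-1$. Applying $\theta$, we see that $\theta(\varphi)$ is $p$ times an element of the image of $\theta$.
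\end{proof}

We close with the non-nuclear case, where we make no claim about the primes dividing $m$.

\begin{theorem}
Let $R$ be an order such that $G=Q^*$ satisfies the Baum--Connes conjecture with coefficients in $B$. Then
\[
K_*(\fB[R])\im\cong H^G_*(\uE G,E_\cF G;\Cz)\im.
\]
The hypothesis holds if every simple factor of $Q/J$ has dimension at most $4$ over its centre.
\end{theorem}

\begin{proof}
The formula follows from Propositions \ref{kirch} and \ref{awaym}. Under the last condition, $G/N$ is a finite product of countable subgroups of $GL_2$ over fields, so it has the Haagerup property \cite{GHW}. The preimages in $G$ of its finite subgroups are amenable. All these groups satisfy the conjecture with arbitrary coefficients \cite{HiKa}, and hence so does the extension $G$ \cite{ChEc}.
\end{proof}

If $Q$ is a division algebra, as for the twisted polynomial rings $\Fz_q[X;\sigma]$, then $\cF$ contains only the trivial group. The right-hand side is then the relative term of the map from the K-homology of $BG$ to $H^G_*(\uE G;\Cz)$, with $m$ inverted. For $G=\Fz_q^*\times\Gamma$ this is $\tilde K_0(C^*(\Fz_q^*))\otimes\Lambda^*(\Gamma)\im$, which explains why reduced K-theory appears in the formula of Cuntz and Li.

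\begin{thebibliography}{CuLi3}

\bibitem[AD]{AD} C. \textsc{Anantharaman-Delaroche}, \emph{Syst\`emes dynamiques non commutatifs et moyennabilit\'e}, Math. Ann. \emph{279} (1987), 297--315.

\bibitem[ArSp]{ArSp} R. J. \textsc{Archbold} and J. S. \textsc{Spielberg}, \emph{Topologically free actions and ideals in discrete C*-dynamical systems}, Proc. Edinburgh Math. Soc. \emph{37} (1994), 119--124.

\bibitem[BaCo]{BaCo} P. \textsc{Baum} and A. \textsc{Connes}, \emph{Chern character for discrete groups}, in: A f\^ete of topology, Academic Press, 1988, 163--232.

\bibitem[BCH]{BCH} P. \textsc{Baum}, A. \textsc{Connes} and N. \textsc{Higson}, \emph{Classifying space for proper actions and K-theory of group C*-algebras}, Contemp. Math. \emph{167} (1994), 240--291.

\bibitem[Bla]{Bla} B. \textsc{Blackadar}, \emph{K-theory for Operator Algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem[BKT]{BKT} C. \textsc{Bruce}, Y. \textsc{Kubota} and T. \textsc{Takeishi}, \emph{Groupoid homology and K-theory for algebraic actions from number theory}, arXiv:2407.01952.

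\bibitem[BrLi]{BrLi} C. \textsc{Bruce} and X. \textsc{Li}, \emph{Algebraic actions I. C*-algebras and groupoids}, arXiv:2209.05823.

\bibitem[ChEc]{ChEc} J. \textsc{Chabert} and S. \textsc{Echterhoff}, \emph{Permanence properties of the Baum--Connes conjecture}, Doc. Math. \emph{6} (2001), 127--183.

\bibitem[Con]{Con} A. \textsc{Connes}, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem[Cun]{Cun} J. \textsc{Cuntz}, \emph{C*-algebras associated with the $ax+b$-semigroup over $\mathbb N$}, in: K-theory and noncommutative geometry, EMS, 2008, 201--215.

\bibitem[CuLi1]{CuLi1} J. \textsc{Cuntz} and X. \textsc{Li}, \emph{The regular C*-algebra of an integral domain}, arXiv:0807.1407.

\bibitem[CuLi2]{CuLi2} J. \textsc{Cuntz} and X. \textsc{Li}, \emph{C*-algebras associated with integral domains and crossed products by actions on adele spaces}, J. Noncommut. Geom. \emph{5} (2011), 1--37.

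\bibitem[CuLi3]{CuLi3} J. \textsc{Cuntz} and X. \textsc{Li}, \emph{K-theory for ring C*-algebras attached to function fields}, arXiv:0911.5023; published as \emph{K-theory for ring C*-algebras attached to polynomial rings over finite fields}, J. Noncommut. Geom. \emph{5} (2011), 331--349.

\bibitem[Ell]{Ell} G. A. \textsc{Elliott}, \emph{On the K-theory of the C*-algebra generated by a projective representation of a torsion-free discrete abelian group}, in: Operator algebras and group representations I, Pitman, 1984, 157--184.

\bibitem[Fu]{Fu} L. \textsc{Fuchs}, \emph{Infinite Abelian Groups I}, Academic Press, 1970.

\bibitem[Gon]{Gon} J. Z. \textsc{Gon\c calves}, \emph{Free groups in subnormal subgroups and the residual nilpotence of the group of units of group rings}, Canad. Math. Bull. \emph{27} (1984), 365--370.

\bibitem[GHW]{GHW} E. \textsc{Guentner}, N. \textsc{Higson} and S. \textsc{Weinberger}, \emph{The Novikov conjecture for linear groups}, Publ. Math. IH\'ES \emph{101} (2005), 243--268.

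\bibitem[HiKa]{HiKa} N. \textsc{Higson} and G. \textsc{Kasparov}, \emph{E-theory and KK-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. \emph{144} (2001), 23--74.

\bibitem[LaSp]{LaSp} M. \textsc{Laca} and J. \textsc{Spielberg}, \emph{Purely infinite C*-algebras from boundary actions of discrete groups}, J. Reine Angew. Math. \emph{480} (1996), 125--139.

\bibitem[Li1]{Li1} X. \textsc{Li}, \emph{Ring C*-algebras}, Math. Ann. \emph{348} (2010), 859--898.

\bibitem[Li2]{Li2} X. \textsc{Li}, \emph{K-theory for ring C*-algebras attached to function fields with only one infinite place}, arXiv:1104.1058.

\bibitem[LiL\"u]{LiLu} X. \textsc{Li} and W. \textsc{L\"uck}, \emph{K-theory for ring C*-algebras -- the case of number fields with higher roots of unity}, arXiv:1201.4296.

\bibitem[L\"u]{Lu} W. \textsc{L\"uck}, \emph{The relation between the Baum--Connes conjecture and the trace conjecture}, Invent. Math. \emph{149} (2002), 123--152.

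\bibitem[NeSu]{NeSu} Yu. P. \textsc{Nesterenko} and A. A. \textsc{Suslin}, \emph{Homology of the full linear group over a local ring, and Milnor's K-theory}, Math. USSR Izv. \emph{34} (1990), 121--145.

\bibitem[R\o r]{Ror} M. \textsc{R\o rdam}, \emph{Classification of nuclear, simple C*-algebras}, Encyclopaedia Math. Sci. \emph{126}, Springer, 2002.

\bibitem[Ser]{Ser} J.-P. \textsc{Serre}, \emph{Linear Representations of Finite Groups}, Springer, 1977.

\bibitem[Tu]{Tu} J.-L. \textsc{Tu}, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, K-Theory \emph{17} (1999), 215--264.

\end{thebibliography}
\end{document}
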